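\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\C{{\mathbb C}}\def\R{{\mathbb R}}
\def\Af{{\mathbb A}_f}\def\M{{\mathcal M}}\def\s{\sigma}\def\k{\kappa}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}

\title{Group actions on curves with the same symplectic representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group act on a curve of genus $g\ge2$. We study whether the topological type of the action is determined by the representation in $\Sp(2g,\Z)$. We show that arbitrarily many non-conjugate finite subgroups of the mapping class group can have the same symplectic image, even if they act freely. There are also arbitrarily large sets of inequivalent actions that agree on every nilpotent quotient of the fundamental group. For free actions of large orbit genus, we show that the representation together with one cohomology class does determine the action.
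\end{abstract}

\maketitle

\section{Introduction}

It has been known since Hurwitz that a finite group $G$ of automorphisms of a curve $X$ of genus $g\ge2$ acts faithfully on $H_1(X,\Z)$. Thus every finite subgroup of the mapping class group $\Mod_g$ embeds into $\Sp(2g,\Z)$. This leads to a Torelli problem for group actions: {\bf is the subgroup determined, up to conjugacy, by its symplectic image?} In terms of moduli, one asks how many loci of curves with $G$-action can map into one connected family of polarized abelian varieties with $G$-action.

Earlier work, recalled in Part I, deals with the character of the representation, with groups of prime order, and with the computation of examples. The problem is hardest when the fixed point data give no information. We settle it in the two basic cases of this kind: free actions, and branched actions of one and the same ramification type.

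Part II contains the general results. The method is to compare fields of definition. We show that if the rational homology has an invariant Lagrangian subspace, then the integral symplectic representation is unchanged by every automorphism of $\C$ that fixes all quadratic fields (Theorem \ref{conj}). If the automorphism fixes all roots of unity, then the action on each nilpotent quotient of $\pi_1(X)$ is unchanged as well (Theorem \ref{nil}). The topological type, on the other hand, may move. In the positive direction, a free action of large orbit genus is determined by its symplectic representation together with one class in $H^2(G,H_1(X,\Z))$ (Theorem \ref{torelli}).

In Part III we deduce that the answer to the Torelli problem is negative in both cases, and that the number of actions with a given representation is unbounded. For free actions we use the groups $\PSL_\ell(q)$ (Theorem \ref{free}). For branched actions we use symmetric groups, and here no nilpotent quotient separates the actions (Theorem \ref{sym}).

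We do not decide for every $G$ exactly which free actions have the same representation. This is done in Theorem \ref{class} under a coprimality condition on the cohomology of $G$. Remark \ref{torus} shows that the answer is different without that condition.

\medskip
\noindent{\bf Notation:} Curves are smooth, connected and projective over $\C$. A $G$-curve is a curve $X$ of genus $g\ge2$ with a faithful action of $G$. Its {\bf orbit genus} $h$ is the genus of $X/G$. We write $H(X)$ for $H_1(X,\Z)$, with its $G$-action and intersection form. An {\bf isometry} is a $G$-equivariant isomorphism preserving the form. Two $G$-curves are {\bf topologically equivalent} if there is an orientation preserving $G$-equivariant homeomorphism between them. Finally, $\chi:\Aut(\C)\to\hat\Z^*$ is the cyclotomic character, and $\Af$ is the ring of finite adeles of $\Q$.

\part{Earlier results}

\subsection{The representation on homology}
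The character of $G$ on the holomorphic differentials of $X$ is given by the formula of Chevalley and Weil \cite{CW}. It depends only on the orbit genus and on the conjugacy classes of the local monodromies. Breuer \cite{Br} studies which characters occur. In particular, all free actions of $G$ in a given genus have the same character.

The integral representation is a finer invariant. It was studied by Edmonds and Ewing \cite{EE}. For $G$ of odd prime order, Symonds \cite{Sy} describes it, with its form, in terms of the fixed point data. For explicit computations with general $G$, see Broughton and Disney-Hogg \cite{BD}.

\subsection{Free actions}\label{stable}
Suppose $G$ acts freely on $X$, and let $Y=X/G$. The covering defines a surjection $\pi_1(Y)\to G$. The image of the fundamental class of $Y$ is an element
\[
\k(X)\ \in\ H_2(G):=H_2(G,\Z).
\]
It depends only on the topological equivalence class of $X$. Edmonds \cite{Ed} showed that it classifies free actions of abelian groups. For general $G$ there is the following theorem, due to Livingston \cite{Li} and Dunfield and Thurston \cite{DT} (see also \cite{CLP}).

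{\it There is a number $h_0(G)$ such that, for each $h\ge h_0(G)$, the map $\k$ is a bijection from the topological equivalence classes of free $G$-curves of orbit genus $h$ onto $H_2(G)$.}

\subsection{Galois conjugation}
It is well known that conjugating a $G$-curve by an automorphism of $\C$ can change its topological type. See \cite{GJ} for curves with three branch points, and \cite{Fr} for the cyclotomic action on invariants such as $\k$. The Galois action on the components of a Shimura variety is given by Deligne's reciprocity law \cite{De}. Theorem \ref{conj} is a statement of that kind. We prove it directly by reduction to elliptic curves, which avoids any restriction on the characters of $G$.

\part{What the symplectic representation determines}

\section{Invariant Lagrangian subspaces}

Call a $G$-curve $X$ {\bf split} if $H_1(X,\Q)$ has a $G$-invariant Lagrangian subspace.

\begin{Lemma}\label{split}
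A $G$-curve $X$ is split in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ is a symmetric group.
\item[(b)] $G$ acts freely and $\k(X)$ has odd order.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Every irreducible $\Q G$-module $V$ is absolutely irreducible and has an invariant positive definite form. Hence $H_1(X,\Q)$ is an orthogonal sum of modules $V\otimes M_V$, where $M_V$ is a symplectic $\Q$-vector space with trivial action. Choose a Lagrangian subspace in each $M_V$.

(b) Let $\mathcal W$ be the Witt group of $\Q G$-modules with invariant symplectic form. Since $\Q G$ is semisimple, a module has class $0$ in $\mathcal W$ if and only if it has an invariant Lagrangian subspace. If a closed oriented surface with free $G$-action bounds an oriented $3$-manifold equivariantly, then the kernel of the map on first homology is such a subspace.

Thus taking first homology defines a homomorphism from the bordism group $\Omega_2(BG)=H_2(G)$ to $\mathcal W$. By Scharlau \cite{Sc}, the Witt group of hermitian or skew-hermitian forms over a semisimple $\Q$-algebra with involution has no non-zero element of odd order. So $\k(X)$ maps to $0$.
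\end{proof}

\section{Conjugate curves}

Let $\s\in\Aut(\C)$. For an abelian variety $A$, the action of $\s$ on torsion points gives an isomorphism
\[
\s_*:\ H_1(A,\hat\Z)\ \to\ H_1(A^\s,\hat\Z).
\]
It multiplies the form of a polarization by $\chi(\s)$, by the Galois equivariance of the Weil pairing. We use the same notation for curves, by way of their Jacobians.

\begin{Theorem}\label{conj}
Let $X$ be a split $G$-curve, and suppose $\chi(\s)=u^2$ with $u\in\hat\Z^*$. Then for every $N\ge3$ there is an isometry $H(X)\to H(X^\s)$ that is congruent to $u^{-1}\s_*$ modulo $N$.
\end{Theorem}

\begin{proof}
Consider pairs $(A,\lambda)$, where $A$ is a principally polarized abelian variety of dimension $g$ with a $G$-action preserving the polarization, and $\lambda:(\Z/N)^{2g}\to A[N]$ is any isomorphism. Without the $G$-action, these have a fine moduli scheme of finite type over $\Q$. The automorphism scheme of a polarized abelian scheme is finite over the base. Hence our pairs are the complex points of a scheme $S$ of finite type over $\Q$.

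We claim that two pairs lie in the same connected component of $S(\C)$ if and only if there is an isometry of their homology lattices that respects $\lambda$. The condition is necessary because homology is locally constant in families. Conversely, an isometry lets us view the two pairs as points of the Siegel half space that are fixed by the same finite subgroup of $\Sp(2g,\Z)$. The geodesic joining them is unique, hence pointwise fixed. It yields a path in $S(\C)$, which proves the claim.

Now let $A$ be the Jacobian of $X$, with any $\lambda$. By the claim, we must show that
\[
(A,u\lambda)\ \hbox{ and }\ (A^\s,\lambda^\s)\ \hbox{ lie in the same component.}\leqno(1)
\]
Both operations in (1) permute the components of $S(\C)$. For $\s$ this holds because Zariski components and analytic components coincide. So it suffices to prove (1) for one pair in the component of $(A,\lambda)$. We construct such a pair from an elliptic curve.

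Put $H=H(X)$, and let $W\subset H\otimes\Q$ be an invariant Lagrangian subspace. Its Lagrangian complements form an affine space over $\Q$, so one of them is invariant. That complement is isomorphic to $W^*$. Identify $W^*$ with $W$ by means of an invariant positive definite form $B$. Then
\[
H\otimes\Q\ =\ \Q^2\otimes W,\qquad\hbox{with form }\ \det\otimes B,
\]
and $G$ acts on the second factor only. Choose a $G$-stable lattice $W_0\subset W$ with $\Z^2\otimes W_0\subset H$. Let $M$ be the exponent of the finite group $K=H/(\Z^2\otimes W_0)$.

Take an elliptic curve $E$, and identify $H_1(E,\Z)$ with $\Z^2$ by an oriented basis. Set
\[
A_0\ =\ (E\otimes W_0)/K .
\]
Its homology lattice is $H$, and $\det\otimes B$ is a $G$-invariant principal polarization on it. With the level structure given by $\lambda$, it lies in the component of $(A,\lambda)$.

Identify also $H_1(E^\s,\Z)$ with $\Z^2$ by an oriented basis. Then $\s_*$ for $E$ is a matrix $\gamma\in\GL_2(\hat\Z)$ of determinant $u^2$. Since $\SL_2(\Z)\to\SL_2(\Z/MN)$ is surjective, there is $\gamma_0\in\SL_2(\Z)$ with
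\[
\gamma\ \equiv\ u\gamma_0\pmod{MN}.\leqno(2)
\]
We have $A_0^\s=(E^\s\otimes W_0)/K^\s$, with polarization again given by $\det\otimes B$. Further,
\[
K^\s\ =\ (\gamma\otimes1)K\ =\ (\gamma_0\otimes1)K,
\]
because $uK=K$. Hence the homology lattice of $A_0^\s$ is $(\gamma_0\otimes1)H$, and $\gamma_0\otimes1$ is an isometry from $H$ onto it. As $MH\subset\Z^2\otimes W_0$, it follows from (2) that this isometry is congruent to $u^{-1}(\gamma\otimes1)=u^{-1}\s_*$ modulo $N$. This is (1) for $A_0$.
\end{proof}

\begin{Lemma}\label{cyc}
If $G$ acts freely on $X$, then $\k(X^\s)=\chi(\s)^{-1}\k(X)$.
\end{Lemma}

\begin{proof}
Let $n=|G|$, $\zeta=e^{2\pi i/n}$ and $\alpha\in H^2(G,\Z/n)$. Pull $\alpha$ back to $Y=X/G$ and apply $\Z/n\to\mu_n$, $1\mapsto\zeta$. The resulting class in the \'etale cohomology group $H^2(Y,\mu_n)=\Z/n$ has degree $\langle\alpha,\k(X)\rangle$.

Conjugation by $\s$ preserves degrees. It turns this class into the one obtained from $\alpha$ on $Y^\s$ by $1\mapsto\zeta^{\chi(\s)}$. Thus $\langle\alpha,\k(X)\rangle=\chi(\s)\langle\alpha,\k(X^\s)\rangle$. The classes $\alpha$ separate the elements of $H_2(G)$.
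\end{proof}

\section{Nilpotent quotients}

Let $\Pi=\pi_1(X)$, with lower central series $\Pi=\Pi_1\supset\Pi_2\supset\cdots$. Let $\Gamma$ be the group of all lifts of elements of $G$ to the universal cover of $X$. Put $E_k(X)=\Gamma/\Pi_{k+1}$, so that we have an extension
\[
1\ \to\ \Pi/\Pi_{k+1}\ \to\ E_k(X)\ \to\ G\ \to\ 1.\leqno(3)
\]
It determines the homomorphism $G\to\Out(\Pi/\Pi_{k+1})$. To pass from profinite to discrete isomorphisms we use adelic approximation, in the manner of Pickel \cite{Pi}.

\begin{Theorem}\label{nil}
Let $X$ be a split $G$-curve, and suppose $\chi(\s)=1$. Then for every $k\ge1$ there is an isomorphism $E_k(X)\to E_k(X^\s)$ that induces the identity on $G$ and an isometry $H(X)\to H(X^\s)$.
\end{Theorem}

\begin{proof}
Identify $H(X^\s)$ with $H=H(X)$ by Theorem \ref{conj}. Let $\omega\in\Lambda^2H$ correspond to the form. Let $\mathfrak u$ be the free Lie algebra on $H\otimes\Q$, modulo $\omega$ and all brackets of length $>k$. Let $U$ be the associated unipotent group over $\Q$. The group $\Sp(H\otimes\Q)$ acts on $U$. Form the algebraic group ${\bf E}=U\rtimes G$.

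We first embed $E_k(X)$ into ${\bf E}(\Q)$. The group $\Pi/\Pi_{k+1}$ is torsion free, and its rational graded Lie algebra is $\mathfrak u$ (Labute \cite{La}). Let $\mathfrak m$ be its Malcev Lie algebra. The pushout of (3) to $\exp\mathfrak m$ splits, since $G$ has no higher cohomology in $\Q$-vector spaces. A splitting makes $G$ act on $\mathfrak m$.

By the formality of $X$ (see \cite{DGMS}), there are isomorphisms $\mathfrak m\to\mathfrak u$ inducing the identity on $H\otimes\Q$. They form a torsor under the rational points of a unipotent group, with compatible $G$-action. By the same vanishing of cohomology, one of them is $G$-equivariant. This gives the embedding. In the same way we embed $E_k(X^\s)$. Call the images $\Delta$ and $\Delta'$.

The closure $\hat\Delta$ of $\Delta$ in $U(\Af)\rtimes G$ is compact and open. It is the profinite completion of $\Delta$, and $\hat\Delta\cap{\bf E}(\Q)=\Delta$. These are standard properties of lattices in unipotent groups, and they hold for $\Delta'$ too.

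Let $\bf A$ be the algebraic group of those automorphisms of $\bf E$ that induce the identity on $G$ and preserve the form on $U^{\rm ab}=H\otimes\Q$. Let $\bf C$ be the centralizer of $G$ in $\Sp(H\otimes\Q)$. The map ${\bf A}\to{\bf C}$ has a section, given by the action of $\bf C$ on $U$. Its kernel $\bf R$ is unipotent. Indeed, $\bf R$ acts unipotently on $\mathfrak u$, and the kernel of that action is the vector group of $1$-cocycles of $G$ with values in the center of $U$. So ${\bf A}={\bf R}\rtimes{\bf C}$.

The profinite completion of $\Gamma$ is the \'etale fundamental group of the orbifold $[X/G]$. Therefore $\s$ induces an isomorphism $\hat\Delta\to\hat\Delta'$ which is the identity on $G$ and is $\s_*$ on $H\otimes\hat\Z$. Passing to the $p$-adic Malcev completions for all $p$, we extend it to an element $\varphi\in{\bf A}(\Af)$.

By Theorem \ref{conj} with $u=1$, the image $\s_*$ of $\varphi$ lies in the closure of ${\bf C}(\Q)$. Also ${\bf R}(\Q)$ is dense in ${\bf R}(\Af)$, because $\bf R$ is an affine space as a variety. Hence $\varphi$ lies in the closure of ${\bf A}(\Q)$.

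The elements of ${\bf A}(\Af)$ that carry $\hat\Delta$ onto $\hat\Delta'$ form a coset of an open subgroup, and this coset contains $\varphi$. So it contains an element of ${\bf A}(\Q)$. That element carries $\Delta$ onto $\Delta'$.
\end{proof}

\section{A Torelli theorem for free actions}

In this section $G$ acts freely. Let $a(X)\in H^2(G,H(X))$ be the class of the extension (3) for $k=1$. We call it the {\bf Albanese class}, since $E_1(X)$ is the group of lifts of $G$ to the universal cover of the Albanese torsor ${\rm Pic}^1(X)$. A subscript $p$ denotes the $p$-primary part of a class.

\begin{Lemma}\label{key}
Let $X$ and $X'$ be free $G$-curves, and let $p$ be a prime.
\begin{enumerate}
\item[(i)] If $p$ does not divide $|H^4(G,\Z)|$, then $a(X)_p$ generates the $p$-part of $H^2(G,H(X))$.
\item[(ii)] Suppose $f:H(X)\to H(X')$ is an isometry with $a(X')_p=u\,f_*a(X)_p$, where $u\in\Z_p^*$. Then $\k(X)_p=u^2\,\k(X')_p$.
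\end{enumerate}
\end{Lemma}

\begin{proof}
We work in the bounded derived category of finitely generated $\Z_pG$-modules, modulo perfect complexes. This category is triangulated, and for a lattice $L$ the maps $\Z_p\to L[i]$ form the Tate cohomology group $\hat H^i(G,L)$; see \cite{Bu}.

Put $H=H(X)\otimes\Z_p$. Let $C$ be the chain complex over $\Z_p$ of a cell decomposition of $X$ lifted from $X/G$. Its homology is $\Z_p,H,\Z_p$ in degrees $0,1,2$. Let $C'$ be the cone of the map $\Z_p[2]\to C$ given by the fundamental cycle. There is a distinguished triangle $H[1]\to C'\to\Z_p\to H[2]$. As $G$ acts freely, $C$ is perfect, so $C'\cong\Z_p[3]$ in our category. Rotating, we get a distinguished triangle
\[
\Z_p\ \xrightarrow{\ a\ }\ H[2]\ \xrightarrow{\ b\ }\ \Z_p[4]\ \xrightarrow{\ c\ }\ \Z_p[1].\leqno(4)
\]
Up to signs that do not depend on $X$, its maps are as follows.

The map $a$ is the $k$-invariant of $C$ between degrees $0$ and $1$, which is $a(X)_p$. The map $b$ is the $k$-invariant between degrees $1$ and $2$. Poincar\'e duality interchanges the two, so $b$ is the transpose of $a$ with respect to the intersection form.

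To identify $c$, map $C$ to a free resolution $P$ of $\Z_p$. Then $c$ is given by the map $\Z_p\to\ker(P_2\to P_1)$ that sends $1$ to the image of the fundamental cycle of $X$. This cycle is the norm of a lift of the fundamental cycle of $X/G$. So $c$ corresponds to $\k(X)_p$ under the isomorphism $\hat H^{-3}(G,\Z_p)\cong H_2(G,\Z_p)$.

\smallskip
(i) From (4) we get the exact sequence
\[
\hat H^0(G,\Z_p)\ \xrightarrow{\ a\ }\ H^2(G,H)\ \xrightarrow{\ b\ }\ H^4(G,\Z_p),
\]
whose last term is $0$ by assumption.

\smallskip
(ii) Identify the two lattices by $f$. The triangle for $X'$ then has maps $ua$, $ub$, $c'$. The maps $u^{-1}:\Z_p\to\Z_p$ and ${\rm id}:H[2]\to H[2]$ extend to a morphism from (4) to this triangle. Its third component is an element $w$ of $\hat H^0(G,\Z_p)=\Z_p/|G|$, and
\[
wb=ub,\qquad c'w=u^{-1}c.\leqno(5)
\]
By the first equation, $w-u$ factors through $c$. So $w-u$ is annihilated by the exponent $e$ of $H_2(G)$, that is, it is a multiple of $|G|/e$. By a theorem of Schur \cite{Sch}, $e^2$ divides $|G|$. Hence $w-u$ is a multiple of $e$, and $c'w=c'u$. Now the second equation of (5) gives $c=u^2c'$.
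\end{proof}

\begin{Theorem}\label{torelli}
Let $G$ be any finite group, and let $X,X'$ be free $G$-curves of the same orbit genus $h\ge h_0(G)$. They are topologically equivalent if and only if there is an isometry $H(X)\to H(X')$ that maps $a(X)$ to $a(X')$. If $|H_2(G)|\le2$, it suffices that $H(X)$ and $H(X')$ be isomorphic as $\Z G$-modules.
\end{Theorem}

\begin{proof}
The condition is clearly necessary. If it holds, then Lemma \ref{key}(ii), with $u=1$ for all $p$, gives $\k(X)=\k(X')$. Now apply \ref{stable}.

For the last assertion let $Y=X/G$, and consider the exact sequence
\[
H_2(Y)\ \to\ H_2(G)\ \to\ H(X)_G\ \to\ H_1(Y).
\]
It shows that the torsion subgroup of $H(X)_G$ is $H_2(G)/\langle\k(X)\rangle$. So the module determines the order of $\k(X)$.
\end{proof}

The next theorem describes what is lost when the Albanese class is forgotten.

\begin{Theorem}\label{class}
Let $X,X'$ be free $G$-curves of the same orbit genus $h\ge h_0(G)$.
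\begin{enumerate}
\item[(a)] If $\k(X)$ has odd order and $\k(X')=u^2\k(X)$ for some $u\in\hat\Z^*$, then $H(X)$ and $H(X')$ are isometric.
\item[(b)] Suppose $|H_2(G)|$ is odd and prime to $|H^4(G,\Z)|$. Then $H(X)$ and $H(X')$ are isometric if and only if $\k(X')=u^2\k(X)$ for some $u\in\hat\Z^*$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Choose $\s$ with $\chi(\s)=u^{-2}$. By Lemma \ref{cyc} and \ref{stable}, $X^\s$ is topologically equivalent to $X'$. By Lemma \ref{split} and Theorem \ref{conj}, $H(X^\s)$ is isometric to $H(X)$.

(b) Let $f$ be an isometry, and let $p$ divide $|H_2(G)|$. By Lemma \ref{key}(i), the classes $f_*a(X)_p$ and $a(X')_p$ generate the same cyclic group, so they differ by a unit. By Lemma \ref{key}(ii), $\k(X)_p$ and $\k(X')_p$ differ by the square of a unit. The converse is (a).
\end{proof}

For example, let $p$ be an odd prime and $G=(\Z/p)^2\rtimes Q_8$, with $Q_8\subset\SL_2(p)$. Then $H_2(G)=\Z/p$. The $p$-part of $H^4(G,\Z)$ is the space of $Q_8$-invariant quadratic forms on $(\Z/p)^2$, which is $0$. So in each large orbit genus the $p$ free actions of $G$ yield exactly three symplectic representations.

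\begin{Remark}\label{torus}\rm
The coprimality condition in (b) cannot be omitted. Let $G=(\Z/p)^2$ act on a torus by translations, and attach $h-1$ free orbits of handles. Every non-zero value of $\k$ arises in this way. But the lattice is always the orthogonal sum of $\Z^2$ and $h-1$ hyperbolic planes over $\Z G$. These actions differ only by automorphisms of $G$, so they define conjugate subgroups of $\Mod_g$.
\end{Remark}

\part{Non-conjugate subgroups with the same image}

Let $\Mod_g^\pm$ be the extended mapping class group, which includes the orientation reversing classes. Two $G$-curves define conjugate subgroups of $\Mod_g^\pm$ if and only if they become topologically equivalent after applying an automorphism of $G$ and possibly reversing the orientation. The map $\Mod_g\to\Sp(2g,\Z)$ is surjective. So if the lattices of several $G$-curves are isometric, the corresponding subgroups can be chosen to have equal images in $\Sp(2g,\Z)$.

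\section{Free actions of linear groups}

\begin{Theorem}\label{free}
Let $\ell\ge7$ and $q$ be primes with $\ell\equiv3\pmod4$ and $q\equiv1\pmod\ell$. Let $G=\PSL_\ell(q)$, $h\ge3$ and $g=1+|G|(h-1)$. Then $\Mod_g$ has $(\ell-1)/2$ freely acting subgroups isomorphic to $G$ that have the same image in $\Sp(2g,\Z)$ and are pairwise non-conjugate in $\Mod_g^\pm$. Each of them is the full automorphism group of a curve.
\end{Theorem}

\begin{proof}
The universal central extension of $G$ is $\SL_\ell(q)$, so $H_2(G)$ is its center $\Z/\ell$. Since $q$ is prime, $\Aut(G)$ is generated by ${\rm PGL}_\ell(q)$ and the inverse transpose. Thus it acts on $H_2(G)$ by $\pm1$. Reversing the orientation replaces $\k$ by $-\k$. Hence $\pm\k$ is an invariant of the conjugacy class of the subgroup in $\Mod_g^\pm$.

Let $\zeta\in{\mathbb F}_q^*$ have order $\ell$. The matrix ${\rm diag}(1,\zeta,\ldots,\zeta^{\ell-1})$ and the cyclic shift matrix lie in $\SL_\ell(q)$, and their commutator is $\zeta^{\pm1}$. Let $\alpha_1,\beta_1$ be their images in $G$. Let $\alpha_2,\alpha_3$ generate $G$, and set the remaining $\alpha_i,\beta_i$ with $i\le h$ equal to $1$. These elements generate $G$ and satisfy $\prod[\alpha_i,\beta_i]=1$. So they define a free $G$-curve $X$ of orbit genus $h$. Up to sign, $\k(X)$ is the product of the commutators of their lifts to $\SL_\ell(q)$. Thus $\k(X)$ has order $\ell$.

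By Lemma \ref{split} and Theorem \ref{conj}, the curves $X^\s$ with $\chi(\s)$ a square have isometric lattices. By Lemma \ref{cyc}, their invariants are all $t\,\k(X)$, where $t$ is a non-zero square modulo $\ell$. As $-1$ is not a square modulo $\ell$, these $(\ell-1)/2$ values are distinct up to sign.

Finally, a generic $G$-curve of orbit genus at least $3$ has $G$ as its full automorphism group, by \cite[Theorem 5.1]{MSSV} (see also \cite{Si}).
\end{proof}

Thus there are $(\ell-1)/2$ distinct irreducible loci of dimension $3h-3$ in the moduli space $\M_g$, all with generic automorphism group $G$ acting freely, whose Jacobians belong to one connected family of polarized abelian varieties with $G$-action.

\section{Branched actions of symmetric groups}

Here we use the polynomials that belong to plane trees of diameter four. Their fields of definition have been studied through ramification by Zapponi \cite{Za}. We need only a simple case, which we work out in full.

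\begin{Theorem}\label{sym}
For every odd prime $m$ there exist $n$ and $S_n$-curves $X_1,\ldots,X_m$, of the same genus $g$ and the same ramification type, with the following properties:
\begin{enumerate}
\item[(a)] For every $k\ge1$, the groups $E_k(X_i)$ are isomorphic by maps that induce the identity on $S_n$ and isometries on homology.
\item[(b)] The $X_i$ define $m$ distinct conjugacy classes of subgroups of $\Mod_g$, and at least $(m+1)/2$ distinct classes in $\Mod_g^\pm$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Choose a prime $p>m+1$ with $p\not\equiv1\pmod m$. By Dirichlet's theorem there is $b>p$ with $b\equiv1\pmod p$ such that $n=p+b+m-1$ is prime. The coefficient of $T^m$ in the power series $(1-T)^{-p}(1-xT)^{-b}$ is
\[
f(x)\ =\ \sum_{j=0}^m\binom{p+m-j-1}{m-j}\binom{b+j-1}{j}x^j .
\]
The second binomial coefficient is prime to $p$. The first is $1$ for $j=m$, and is divisible exactly once by $p$ for $j<m$. So $f$ is an Eisenstein polynomial at $p$.

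A root of $f$ therefore generates a field of degree $m$ in which $p$ is totally and tamely ramified. This field is not abelian, because $m$ does not divide $p-1$. As $m$ is prime, $f$ stays irreducible over the field generated by all roots of unity. Hence the automorphisms $\s$ with $\chi(\s)=1$ permute its roots transitively.

For a root $x$, let $Q_x(T)$ be the sum of the terms of degree $<m$ of the above series. Then
\[
P_x(T)\ :=\ (1-T)^p(1-xT)^b\,Q_x(T)\ \equiv\ 1\pmod{T^{m+1}} .
\]
We have $\deg P_x\le n$ and $x\ne0,1$. The derivative $P_x'$ is divisible by $T^m(1-T)^{p-1}(1-xT)^{b-1}$, which has degree $n-1$. So $\deg P_x=n$, and $P_x'$ is a constant multiple of that product.

Thus $P_x$ is branched only over $1$, $0$ and $\infty$. Its branch cycles are, respectively, an $(m+1)$-cycle, the product of a $p$-cycle and a disjoint $b$-cycle, and an $n$-cycle. The monodromy group is primitive, since $n$ is prime. It contains a $p$-cycle with $p\le n-3$, so it contains $A_n$ by Jordan's theorem. It equals $S_n$ because an $(m+1)$-cycle is odd.

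Let $X_1,\ldots,X_m$ be the Galois closures of the covers $P_x$. They have signature $(m+1,pb,n)$, hence genus at least $2$. They are conjugate under automorphisms $\s$ with $\chi(\s)=1$. So (a) follows from Lemma \ref{split} and Theorem \ref{nil}.

Suppose the curves belonging to roots $x$ and $x'$ define conjugate subgroups of $\Mod_g$. All automorphisms of $S_n$ are inner, so the curves are topologically equivalent. The induced homeomorphism of the sphere fixes $0,1,\infty$, since the three ramification indices differ. It is therefore isotopic to the identity relative to these points. Hence the covers are isomorphic, and $P_{x'}=P_x\circ\nu$ for an affine map $\nu$.

The map $\nu$ fixes $0$, the only critical point over $1$. It also fixes $1$, the only zero of multiplicity $p$. So $\nu$ is the identity and $x'=x$. If the homeomorphism reverses the orientation, the same argument gives $x'=\bar x$. This proves (b).
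\end{proof}

\end{document}
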